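\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\lp}{\mathsf{loop}}
\newcommand{\Tot}{\mathsf{Tot}}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\sysB}{\mathsf{B}}
\newcommand{\sysW}{\mathsf{W}}
\newcommand{\Hyp}{\mathsf{H}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\cin}{\mathsf{in}}
\newcommand{\cout}{\mathsf{out}}
\newcommand{\ctx}{\mathsf{ctx}}
\newcommand{\Zq}{\mathbb{Z}_q}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\wh}[1]{\widehat{#1}}

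\begin{document}

\title{Finite Completeness for PDL with Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
Propositional dynamic logic with intersection of programs (IPDL) was shown to be decidable in the 1980s, and its extension with converse (ICPDL) two decades later. Their axiomatics is less well understood. The known complete Hilbert systems treat iteration by an infinitary rule, and it has been an open problem whether finitely many axiom schemes and finitary rules can suffice.

We settle this problem for both logics. We give a finite Hilbert system, in the language of the logic itself, and prove it sound and complete. It extends the usual system for PDL by seven axioms and one rule, whose side condition asks that two atomic programs be fresh. We also show that finitely many axiom schemes and truth-preserving rules without side conditions are never complete. The positive result has a parallel in a technique that Enqvist, Hansen, Kupke, Marti and Venema (LICS 2019) developed for game logic, in which names and contexts are absorbed into the syntax as tests.
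\end{abstract}

\section{Introduction}

\subsection{PDL with intersection, background and motivations}

Propositional dynamic logic (PDL) \cite{FL79,HKT00} has a modality $\dia{\alpha}$ for each regular program $\alpha$. The logic IPDL adds the program $\alpha\cap\beta$, which leads from $x$ to $y$ if both $\alpha$ and $\beta$ do. The logic ICPDL also has the converse $\alpha^-$.

Intersection can say that two computations end in the same state, or that a computation returns to its starting point. Bisimulation invariance, the tree model property and the finite model property are all lost. Nevertheless IPDL is decidable \cite{Dan85}, and so is ICPDL, where satisfiability is \textsc{2ExpTime}-complete \cite{GLL09}. Decidability has since been extended to guarded negation logic with transitive closure \cite{FFN25}.

\subsection{A landscape of proof systems for intersection}

PDL is completely axiomatised by Segerberg's finite list of schemes \cite{Seg82,KP81}. Passy and Tinchev \cite{PT91} axiomatised intersection in a language with nominals. Balbiani and Vakarelov did so without nominals, first for iteration-free programs \cite{BV01} and then for all of IPDL \cite{BV03}. The systems of \cite{PT91,BV03} combine rules that introduce fresh symbols with an infinitary rule for iteration.

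The finitary systems that we know of concern fragments or special classes of models. They cover iteration-free IPDL \cite{Bal03,BKL16}, identity-free Kleene lattices \cite{DP18}, and PDL over finite linear orders with intersection restricted to the identity and its complement \cite{Nak26}. On the negative side, the equations of composition, intersection and identity have no finite equational basis \cite{DP20}. That result does not apply to calculi that may use negation and iteration.

\subsection{The challenge of completeness for intersection}

The question whether IPDL has a finite axiomatisation has two usual readings. One may ask for an \emph{orthodox} system, whose axioms and rules are closed under substitution. Or one may admit finitary rules with a freshness condition, such as Gabbay's irreflexivity rule \cite{Gab81,Ven93}. To our knowledge the question has been open on both readings, for IPDL and for ICPDL.

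The difficulty lies in iterations that occur under an intersection. A witness for $\dia{\alpha^*\cap\beta}\top$ is an $\alpha$-path whose endpoint $y$ is fixed in advance. An invariant for this path has to describe how the current state is related to $y$. So it is a binary relation, whereas the induction axiom accepts only formulas. Naming $y$ helps, but the language cannot say that a letter holds at exactly one state.

\subsection{Main results and approach}

We answer the question on both readings. We define a finite system $\sysW$, consisting of an orthodox system $\sysB$ and one rule with a freshness condition, and prove that it is complete (Theorem~\ref{t:main}). We also prove that no finite orthodox system is complete (Theorem~\ref{t:neg}).

Our plan has a parallel in the work of Enqvist, Hansen, Kupke, Marti and Venema on game logic \cite{EHKMV19}. They reason in an auxiliary system with names, and then eliminate the names by inserting tests into game terms. The tests store the contexts in which fixpoints are unfolded, so that ordinary induction can do the rest. This adapts ideas of Kozen \cite{Koz83} and of Afshari and Leigh \cite{AL17} to a PDL-like syntax. We use none of the results of \cite{EHKMV19}, whose completeness argument starts from a system that was later found to be incomplete \cite{Klo23}.

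We pass from validity to provability in three steps:
\[
\sysW \xleftarrow{\;1)\;} \sysB+\Hyp \xleftarrow{\;2)\;}
\begin{array}{c}\text{named}\\ \text{models}\end{array}
\xleftarrow{\;3)\;}
\begin{array}{c}\text{Kripke}\\ \text{models}\end{array}
\]

1) The infinite set $\Hyp$ of hypotheses describes two fresh programs, a well-order of the states and the universal relation. Using tests, we fold any finite part of $\Hyp$ into a single formula of fixed shape. One application of the extra rule discharges this formula.

2) Under $\Hyp$, the formula ``this is the least state satisfying $\psi$'' behaves as a nominal. This gives a canonical model in which every state has a name. All program operations are standard in it, except iteration.

3) We unravel this model into a Kripke model. The context of an unfolding of $\alpha^*$ is a finite description of the pair formed by the current state and the target. We express it by programs that jump to the target and test for its name. The induction axiom then applies to contexts.

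For the negative result we adapt the prime cycle argument of Redko \cite{Red64} and Conway \cite{Con71} for regular expressions. The new ingredient, needed to cope with intersection and negation, is a simulation of a nonstandard algebra by a Kripke model on a lamplighter group.

\subsection{Outline}

Section~\ref{s:sys} introduces the systems and states the two main theorems. Section~\ref{s:names} carries out steps 1) and 2), and Section~\ref{s:unravel} carries out step 3). Section~\ref{s:neg} deals with orthodox systems. Section~\ref{s:sc} assembles the completeness proof, and Section~\ref{s:concl} concludes.

\section{Two derivation systems}\label{s:sys}

\subsection{PDL with intersection: basics}

Fix countably infinite sets of letters $p$ and of atomic programs $a$.

\begin{definition}
The formulas and programs of ICPDL are given by
\begin{align*}
\phi &::= \top \mid p \mid \neg\phi \mid \phi\lor\phi \mid \dia{\alpha}\phi,\\
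\alpha &::= a \mid \phi? \mid \alpha\comp\alpha \mid \alpha\cup\alpha \mid \alpha\cap\alpha \mid \alpha^* \mid \alpha^-.
\end{align*}
Those of IPDL are obtained by omitting $\alpha^-$. We abbreviate $[\alpha]\phi:=\neg\dia{\alpha}\neg\phi$, $\id:=\top?$ and $\lp(\alpha):=\dia{\alpha\cap\id}\top$.
\end{definition}

We treat both logics at once. For IPDL, ignore every clause about converse. Subformulas and subprograms include those that occur inside tests.

A \emph{Kripke model} consists of a nonempty set of states, a set of states for each letter, and a relation $R_a$ for each atomic program. The relation $R_\alpha$ is defined by reading the program operations as composition, union, intersection, reflexive transitive closure and converse. The relation $R_{\phi?}$ is the identity on the states satisfying $\phi$. The formula $\dia{\alpha}\phi$ holds at $x$ if $\phi$ holds at some $y$ with $R_\alpha(x,y)$. We write $\models\phi$ if $\phi$ holds at all states of all Kripke models.

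\subsection{The orthodox system $\sysB$}

The system $\sysB$ is shown in Figure~\ref{f:B}. Its first part is a standard presentation of PDL with converse, and we use the theorems of that logic without comment. All its axioms are easily seen to be valid.

\begin{figure}[t]
\fbox{\begin{minipage}{.95\columnwidth}\small
\textbf{PDL axioms:} a finite basis for the tautologies, and
\begin{gather*}
\neg\dia{\alpha}\bot \qquad \dia{\alpha}(\phi\lor\psi)\to\dia{\alpha}\phi\lor\dia{\alpha}\psi\\
\dia{\alpha\comp\beta}\phi\leftrightarrow\dia{\alpha}\dia{\beta}\phi \qquad \dia{\psi?}\phi\leftrightarrow\psi\land\phi\\
\dia{\alpha\cup\beta}\phi\leftrightarrow\dia{\alpha}\phi\lor\dia{\beta}\phi\\
\dia{\alpha^*}\phi\leftrightarrow\phi\lor\dia{\alpha}\dia{\alpha^*}\phi\\
[\alpha^*](\dia{\alpha}\phi\to\phi)\to(\dia{\alpha^*}\phi\to\phi)\tag{Ind}\\
\phi\to[\alpha]\dia{\alpha^-}\phi \qquad \phi\to[\alpha^-]\dia{\alpha}\phi
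\end{gather*}
\textbf{Intersection axioms:}
\begin{gather*}
\dia{\alpha\cap\beta}\phi\to\dia{\alpha}\phi\land\dia{\beta\cap\alpha}\phi\tag{I1}\\
\dia{(\alpha\comp\psi?)\cap\beta}\phi\to\dia{\alpha\cap\beta}(\psi\land\phi)\tag{I2}\\
\dia{(\psi?\comp\alpha)\cap\beta}\phi\to\psi\land\dia{\alpha\cap\beta}\phi\tag{I3}\\
\dia{(\alpha\cup\alpha')\cap\beta}\phi\to\dia{\alpha\cap\beta}\phi\lor\dia{\alpha'\cap\beta}\phi\tag{I4}\\
\dia{((\alpha\cup\alpha')\comp\gamma)\cap\beta}\phi\to\dia{((\alpha\comp\gamma)\cup(\alpha'\comp\gamma))\cap\beta}\phi\tag{I5}\\
\dia{((\alpha\comp\alpha')\comp\gamma)\cap\beta}\phi\to\dia{(\alpha\comp(\alpha'\comp\gamma))\cap\beta}\phi\tag{I6}\\
\lp(\alpha\comp\beta)\to\dia{\alpha}\lp(\beta\comp\alpha)\tag{I7}
\end{gather*}
\textbf{Rules:} modus ponens, and
from $\phi\to\psi$ infer $\dia{\alpha}\phi\to\dia{\alpha}\psi$.
\end{minipage}}
\caption{Axioms and rules of $\sysB$.}\label{f:B}
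\end{figure}

By (I1), $[\beta]\theta$ implies $[\alpha\cap\beta]\theta$. A further use of (I1) shows that $\sysB$ proves
\begin{equation}\label{e:meet}
\dia{\alpha\cap\beta}\top\land[\beta]\theta\to\dia{\alpha}\theta .
\end{equation}
In particular, it proves $\lp(\alpha)\land\theta\to\dia{\alpha}\theta$.

\begin{definition}
A \emph{finite orthodox system} is given by finitely many rules $\phi_1,\dots,\phi_n/\phi$, where axioms are the case $n=0$. A rule may be applied under any substitution of formulas for letters and of programs for atomic programs. We also allow finitely many \emph{identities} $\alpha=\beta$ between programs. These permit replacing a substitution instance of one side by the same instance of the other side, anywhere in a formula.

The system is \emph{sound} if in every Kripke model the two sides of each identity denote the same relation, and the conclusion of each rule holds everywhere whenever its premises hold everywhere.
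\end{definition}

Thus $\sysB$ is a sound finite orthodox system. For $q\ge 2$, let
\[
\delta_q := \lp(a^*\comp b)\to\lp\big((a^q)^*\comp(\id\cup a)^{q-1}\comp b\big),
\]
where exponents denote repeated composition. This IPDL formula is valid, by division with remainder. We prove the following in Section~\ref{s:neg}.

\begin{theorem}[Incompleteness of orthodox systems]\label{t:neg}
A sound finite orthodox system for IPDL or ICPDL proves $\delta_q$ for only finitely many primes $q$. Hence no such system is complete.
\end{theorem}

\subsection{The system $\sysW$}

Given two distinct atomic programs $s$ and $u$, put
\begin{align*}
\Tot(\alpha,\beta) :={}& \dia{\alpha}\top\land\dia{\beta}\top\to{}\\
&\quad\dia{(\alpha\comp u)\cap\beta}\top\land\big(\dia{\alpha\cap\beta}\top\lor{}\\
&\qquad\dia{(\alpha\comp s)\cap\beta}\top\lor\dia{(\beta\comp s)\cap\alpha}\top\big),\\
\WF(\psi) :={}& \psi\to\dia{s^*}(\psi\land[s]\neg\psi).
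\end{align*}
Think of $u$ as the universal relation, and of $s$ as leading from each state to all smaller states in a well-order. Then $\Tot$ says that any two successors are $u$-related and comparable, and $\WF$ is the least element principle.

\begin{definition}
The system $\sysW$ extends $\sysB$ by the \emph{well-ordering rule}
\[
\frac{[\gamma]\big(\Tot(\alpha,\beta)\land\WF(\psi)\big)\to\phi}{\phi}\;\WO
\]
where $s$ and $u$ do not occur in $\phi$. They may occur in $\alpha,\beta,\gamma$ and $\psi$.
\end{definition}

The proof of the next theorem is completed in Section~\ref{s:sc}.

\begin{theorem}[Soundness and completeness of $\sysW$]\label{t:main}
For every formula $\phi$ of IPDL or ICPDL, we have $\sysW\vdash\phi$ iff $\models\phi$. Moreover, every valid formula has a proof, in the same language, that uses $\WO$ only in its last step.
\end{theorem}

\section{Definable names}\label{s:names}

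Fix $s$ and $u$. Let $\Hyp$ be the set of all formulas $[\gamma]\Tot(\alpha,\beta)$ and $[\gamma]\WF(\psi)$. We write $\Hyp\vdash_\sysB\phi$ if $\sysB\vdash\bigwedge\Hyp_0\to\phi$ for some finite $\Hyp_0\subseteq\Hyp$.

\subsection{Folding hypotheses with tests}

\begin{lemma}\label{l:fold}
\hfill
\begin{enumerate}
\item For all $\alpha_1,\beta_1,\alpha_2,\beta_2$ there are $\alpha,\beta$ such that $\sysB$ proves $\Tot(\alpha,\beta)\to\Tot(\alpha_1,\beta_1)\land\Tot(\alpha_2,\beta_2)$.
\item For all $\psi_1,\psi_2$ there is $\psi$ such that $\sysB$ proves $\WF(\psi)\to\WF(\psi_1)\land\WF(\psi_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) We let the programs test whether the first hypothesis fails. Put $\chi_1:=\neg\Tot(\alpha_1,\beta_1)$, $\chi_2:=\neg\chi_1$ and
\begin{align*}
\alpha&:=(\chi_1?\comp\alpha_1)\cup(\chi_2?\comp\alpha_2),\\
\beta&:=(\chi_1?\comp\beta_1)\cup(\chi_2?\comp\beta_2).
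\end{align*}
Let $i\in\{1,2\}$, and reason in $\sysB$ from the assumption $\chi_i$. For all programs $\gamma$ and $\pi$ we have
\begin{align*}
\dia{\alpha\cap\pi}\top&\to\dia{\alpha_i\cap\pi}\top &&\text{by (I4), (I3)},\\
\dia{(\alpha\comp\gamma)\cap\pi}\top&\to\dia{(\alpha_i\comp\gamma)\cap\pi}\top &&\text{by (I5), (I4), (I6), (I3)},
\end{align*}
and likewise for $\beta$. Since intersection commutes by (I1), the consequent of $\Tot(\alpha,\beta)$ implies that of $\Tot(\alpha_i,\beta_i)$. Also, the antecedent of $\Tot(\alpha_i,\beta_i)$ implies that of $\Tot(\alpha,\beta)$. So $\sysB$ proves
\[
\chi_i\land\Tot(\alpha,\beta)\to\Tot(\alpha_i,\beta_i).
\]
For $i=1$ this shows that $\Tot(\alpha,\beta)$ implies $\Tot(\alpha_1,\beta_1)$, and hence $\chi_2$. Now use the case $i=2$.

2) The formula $\theta_i:=\neg\WF(\psi_i)$ is provably equivalent to $\psi_i\land[s^*](\psi_i\to\dia{s}\psi_i)$. Hence $\sysB\vdash\theta_i\to\dia{s}\theta_i$. For $\psi:=\theta_1\lor\theta_2$ we get $\sysB\vdash\psi\to\dia{s}\psi$. So the consequent of $\WF(\psi)$ is refutable, and $\sysB\vdash\WF(\psi)\to\neg\psi$.
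\end{proof}

\begin{theorem}\label{t:fold}
If $\Hyp\vdash_\sysB\phi$ and $s,u$ do not occur in $\phi$, then $\phi$ has a $\sysW$-proof that uses $\WO$ only in its last step.
\end{theorem}

\begin{proof}
Suppose that $\phi$ follows from $[\gamma_1]\eta_1,\dots,[\gamma_n]\eta_n\in\Hyp$, where $n\geq 1$. By repeated use of Lemma~\ref{l:fold}, a single formula $\eta=\Tot(\alpha,\beta)\land\WF(\psi)$ provably implies every $\eta_i$. Then $\sysB\vdash[\gamma_1\cup\dots\cup\gamma_n]\eta\to\phi$, and $\WO$ applies.
\end{proof}

\subsection{From hypotheses to named models}

\begin{definition}
A \emph{named model} consists of a nonempty set $M$, a relation $R_\alpha$ on $M$ for every program, and a satisfaction relation $\Vdash$ between $M$ and formulas, subject to the conditions below. We call the sets $\{x\mid x\Vdash\theta\}$ \emph{definable}.
\begin{enumerate}
\item[(N1)] The usual clauses hold for the Boolean connectives, for $\dia{\alpha}$, and for all program operations except iteration.
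\item[(N2)] $R_{\alpha^*}$ is reflexive and transitive, and contains $R_\alpha$.
\item[(N3)] Every definable set that is closed under $R_\alpha$-predecessors is closed under $R_{\alpha^*}$-predecessors.
\item[(N4)] Every singleton is definable, and $R_u=M\times M$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:named}
If $\Hyp\nvdash_\sysB\phi$, then $\neg\phi$ is satisfied in a named model.
\end{theorem}

\begin{proof}
Extend $\Hyp\cup\{\neg\phi\}$ to a maximal $\sysB$-consistent set $\Gamma$. For maximal consistent sets, write $\Delta\to_\alpha\Delta'$ if $\dia{\alpha}\theta\in\Delta$ for all $\theta\in\Delta'$. As in every normal modal logic, if $\dia{\alpha}\theta\in\Delta$ then $\theta\in\Delta'$ for some $\Delta'$ with $\Delta\to_\alpha\Delta'$.

Let $C$ be the set of all $\Delta$ such that $\Gamma\to_\gamma\Delta$ for some $\gamma$. Then $C$ contains $\Gamma$ and is closed under each $\to_\alpha$. Its members contain all instances of $\Tot$ and $\WF$.

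A \emph{name} is a formula of the form $\psi\land[s]\neg\psi$. Note that $k\land\dia{s}k$ is refutable for every name $k$. Let $M$ be the set of those members of $C$ that contain a name.

\smallskip\noindent\textsc{Claim 1.} For every name $k$, all members of $C$ contain $\dia{\alpha}k\land\dia{\beta}k\to\dia{\alpha\cap\beta}k$.

Put $\alpha':=\alpha\comp k?$ and $\beta':=\beta\comp k?$, and assume the antecedent. Then one of the three disjuncts in $\Tot(\alpha',\beta')$ holds. Since $[\beta']k$ is provable, the disjunct $\dia{(\alpha'\comp s)\cap\beta'}\top$ implies $\dia{\alpha}(k\land\dia{s}k)$ by \eqref{e:meet}, which is impossible. The last disjunct is excluded in the same way. So $\dia{\alpha'\cap\beta'}\top$ holds, and (I2) and (I1), used twice each, give $\dia{\alpha\cap\beta}k$.

\smallskip\noindent\textsc{Claim 2.} A name belongs to at most one member of $C$.

Let $k\in\Delta\cap\Delta'$, where $\Gamma\to_\gamma\Delta$ and $\Gamma\to_{\gamma'}\Delta'$, and suppose that $\theta\in\Delta\setminus\Delta'$. By Claim 1, $\Gamma$ contains $\dia{(\gamma\comp\theta?)\cap(\gamma'\comp(\neg\theta)?)}\top$. By \eqref{e:meet} it contains $\dia{\gamma\comp\theta?}\neg\theta$, which is absurd.

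\smallskip\noindent\textsc{Claim 3.} A formula $\theta$ that belongs to a member of $C$ belongs to a member of $M$.

Indeed, by $\WF(\theta)$ some member of $C$ contains the name $\theta\land[s]\neg\theta$.

\smallskip\noindent\textsc{Claim 4.} If $\dia{\alpha}\theta\in x\in M$, then $x\to_\alpha y$ and $\theta\in y$ for some $y\in M$.

Let $i\in x$ be a name, and put $\beta:=i?\comp(\alpha\comp\theta?)$. By $\Tot(\beta,\id)$ we have $\lp(\beta\comp u)\in x$, so $\dia{\beta}\lp(u\comp\beta)\in x$ by (I7). By Claim 3, some $y\in M$ contains $\lp(u\comp\beta)$. Let $k\in y$ be a name. Then $\dia{u\comp\beta}k\in y$ by \eqref{e:meet}. So some member of $C$ contains $\dia{\beta}k$, and with it $i\land\dia{\alpha}(\theta\land k)$. By Claim 2 this member is $x$, and its $\alpha$-successor containing $\theta\land k$ is $y$.

\smallskip
Now let $R_\alpha$ be the restriction of $\to_\alpha$ to $M$, and let $x\Vdash\theta$ mean $\theta\in x$. By Claim 3, $\neg\phi$ is satisfied. By Claim 2, singletons are definable, and for a name $k\in y$ we have
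\begin{equation}\label{e:name}
R_\alpha(x,y)\quad\text{iff}\quad\dia{\alpha}k\in x .
\end{equation}

For (N1), the clause for $\dia{\alpha}$ follows from Claim 4. The clauses for tests, union and composition follow from this clause, \eqref{e:name} and the PDL axioms. The clause for intersection follows from \eqref{e:name}, (I1) and Claim 1. The converse axioms make $\to_{\alpha^-}$ the converse of $\to_\alpha$. Condition (N2) follows from \eqref{e:name}, because each of $k$, $\dia{\alpha}k$ and $\dia{\alpha^*}\dia{\alpha^*}k$ provably implies $\dia{\alpha^*}k$.

For (N3), let the set defined by $\theta$ be closed under $R_\alpha$-predecessors. Then $\dia{\alpha}\theta\to\theta$ belongs to all members of $M$, and hence by Claim 3 to all members of $C$. So all members of $C$ contain $[\alpha^*](\dia{\alpha}\theta\to\theta)$, and (Ind) applies.

Finally, let $x,y\in M$ have names $i,k$, with $\Gamma\to_\gamma x$ and $\Gamma\to_{\gamma'}y$. From $\Tot(\gamma\comp i?,\gamma'\comp k?)$ and \eqref{e:meet} we get $\dia{\gamma}(i\land\dia{u}k)\in\Gamma$. Thus $\dia{u}k\in x$ by Claim 2, that is, $R_u(x,y)$.
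\end{proof}

\section{From named models to Kripke models}\label{s:unravel}

Throughout this section we fix a named model $M$ and a formula $\xi$ satisfied at some $x_0\in M$. For $X\subseteq M$ we write $X\alpha$ for the set of $R_\alpha$-successors of points of $X$, and $\alpha X$ for the set of their $R_\alpha$-predecessors.

\subsection{Cuts through a program}

A cut describes a stage in the execution of a program. It may involve several states, because the two sides of an intersection run in parallel. Cuts are close to the markings of Petri automata \cite{BP17} and to the derivatives of \cite{Nak17}. Informally, $\src(c)$ collects the states from which stage $c$ can be reached, and $\tgt(c)$ those in which the execution can then end. The relation $c\Rightarrow d$ says that stage $d$ can follow stage $c$.

\begin{definition}
By recursion on $\alpha$ we define a set $\Cut_\alpha(A)$ of \emph{cuts over} a set $A$. For $A=M$ we also define subsets $\src_\alpha(c)$ and $\tgt_\alpha(c)$ of $M$, and a relation $\Rightarrow_\alpha$. We omit the subscript for the program being defined.
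\begin{itemize}
\item \emph{$\alpha$ is atomic or a test.} The cuts are $\cin(x)$ and $\cout(x)$ for $x\in A$, with
\begin{align*}
\src(\cin(x))&=\{x\}, & \tgt(\cin(x))&=\{x\}\alpha,\\
\src(\cout(x))&=\alpha\{x\}, & \tgt(\cout(x))&=\{x\}.
\end{align*}
We put $c\Rightarrow c$ for all $c$, and $\cin(x)\Rightarrow\cout(y)$ if $R_\alpha(x,y)$.
\item \emph{$\alpha=\beta\cup\gamma$.} Take the disjoint union of the data for $\beta$ and $\gamma$.
\item \emph{$\alpha=\beta\cap\gamma$.} The cuts are the pairs of a cut of $\beta$ and a cut of $\gamma$. Sources are intersected, targets are intersected, and $\Rightarrow$ is defined componentwise.
\item \emph{$\alpha=\beta^-$.} Take the cuts of $\beta$, exchange $\src$ and $\tgt$, and reverse $\Rightarrow$.
\item \emph{$\alpha=\beta\comp\gamma$.} Take the disjoint union of the cuts $c$ of $\beta$ and the cuts $d$ of $\gamma$, with
\begin{align*}
\src(c)&=\src_\beta(c), & \tgt(c)&=\tgt_\beta(c)\gamma,\\
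\src(d)&=\beta\,\src_\gamma(d), & \tgt(d)&=\tgt_\gamma(d).
\end{align*}
The relation $\Rightarrow$ consists of $\Rightarrow_\beta$, $\Rightarrow_\gamma$, and the pairs $(c,d)$ such that $\tgt_\beta(c)$ meets $\src_\gamma(d)$.
\item \emph{$\alpha=\beta^*$.} Take the cuts of $\gamma:=\id\cup\beta$, with $\src(c)=\alpha\,\src_\gamma(c)$ and $\tgt(c)=\tgt_\gamma(c)\alpha$. We put $c\Rightarrow d$ if $c\Rightarrow_\gamma d$ or $\tgt_\gamma(c)\alpha$ meets $\src_\gamma(d)$.
\end{itemize}
\end{definition}

If $A$ is finite, then so is $\Cut_\alpha(A)$. A map $A\to A'$ acts on cuts in the obvious way.

\begin{lemma}\label{l:cuts}
For all cuts $c,d$ of $\alpha$ over $M$:
\begin{enumerate}
\item $\src(c)\times\tgt(c)\subseteq R_\alpha$;
\item if $c\Rightarrow d$, then $\src(c)\subseteq\src(d)$ and $\tgt(d)\subseteq\tgt(c)$;
\item $\Rightarrow$ is transitive.
\end{enumerate}
\end{lemma}

\begin{proof}
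By induction along the definition. Item 1) is immediate from (N1) and (N2). For 2) and 3), only the new pairs added for composition and iteration need an argument.

Let $\alpha=\beta\comp\gamma$ and $w\in\tgt_\beta(c)\cap\src_\gamma(d)$. By 1) we have $\src_\beta(c)\subseteq\beta\{w\}$ and $\tgt_\gamma(d)\subseteq\{w\}\gamma$, which gives 2). By 2) for $\beta$ and $\gamma$, a new pair preceded or followed by an old pair is a new pair. This gives 3).

Let $\alpha=\beta^*$ and $\gamma=\id\cup\beta$. Suppose that $R_\alpha(w,w')$ with $w\in\tgt_\gamma(c)$ and $w'\in\src_\gamma(d)$. By 1) and (N2) we have $\src_\gamma(c)\subseteq\alpha\{w'\}$ and $\tgt_\gamma(d)\subseteq\{w\}\alpha$, and 2) follows by transitivity of $R_\alpha$. A new pair composes with an old one as before. Suppose that $(d,e)$ is a second new pair, witnessed by $v\in\tgt_\gamma(d)$ and $v'\in\src_\gamma(e)$. Then $R_\gamma(w',v)$ by 1). Hence $R_\alpha(w,v')$, and $c\Rightarrow e$.
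\end{proof}

\subsection{Contexts as formulas}

For $c\in\Cut_\alpha(\{0,1\})$, let $c[z,y]$ be the image of $c$ under $0\mapsto z$, $1\mapsto y$.

\begin{definition}
The \emph{context} $\ctx(z,y)$ of a pair in $M$ records:
\begin{itemize}
\item whether $z=y$;
\item which subformulas of $\xi$ hold at $z$, and which at $y$;
\item for each subprogram $\alpha$ of $\xi$ and all $c,d\in\Cut_\alpha(\{0,1\})$, whether $c[z,y]\Rightarrow d[z,y]$;
\item for each subformula $\dia{\alpha}\theta$ of $\xi$ and each $c\in\Cut_\alpha(\{0,1\})$, whether $\theta$ holds somewhere in $\tgt(c[z,y])$.
\end{itemize}
\end{definition}

There are finitely many contexts. The next lemma makes them available to the induction axiom.

\begin{lemma}\label{l:ctx}
For every $y\in M$ and every set $K$ of contexts, the set $\{z\mid\ctx(z,y)\in K\}$ is definable.
\end{lemma}

\begin{proof}
It suffices to express each recorded fact by a formula evaluated at $z$. Let $j$ define $\{y\}$. The first item is expressed by $j$, and the second is clear.

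For the other items, we find for each cut $c$ over $\{0,1\}$ programs $\pi_c$ and $\rho_c$ such that, for all $z$,
\[
\tgt(c[z,y])=\{z\}\pi_c\quad\text{and}\quad\src(c[z,y])=\rho_c\{z\}.
\]
The two singletons have these forms, since by (N4)
\begin{gather*}
\{z\}=\{z\}\id=\id\{z\},\\
\{y\}=\{z\}(u\comp j?)=(j?\comp u)\{z\}.
\end{gather*}
The forms are preserved by the operations used to define $\tgt$ and $\src$. Indeed, $(\{z\}\pi)\gamma=\{z\}(\pi\comp\gamma)$ and $\{z\}\pi\cap\{z\}\pi'=\{z\}(\pi\cap\pi')$, and symmetrically for sources. For converse we use $\rho\{z\}=\{z\}\rho^-$ and $\{z\}\pi=\pi^-\{z\}$.

The fourth item is now expressed by $\dia{\pi_c}\theta$. By induction on $\alpha$, the statement $c[z,y]\Rightarrow d[z,y]$ is a Boolean combination of $z=y$ and of statements ``$\{z\}\pi$ meets $\rho\{z\}$''. The latter are expressed by $\lp(\pi\comp\rho)$.
\end{proof}

\subsection{Unravelling along contexts}

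We now build a Kripke model of tree-width two. The shape of this model, and the idea of running the two sides of an intersection along a common path of the tree, go back to the decidability proofs \cite{Dan85,GLL09}.

A \emph{link} from $B\subseteq M$ to $B'\subseteq M$ is a map $f\colon\{x,y\}\to B'$ such that $x,y\in B$ and $\ctx(x,y)=\ctx(f(x),f(y))$. We allow $x=y$. Links are injective, since contexts record equality.

Let $T$ be the tree of all sequences $B_0f_1B_1\cdots f_nB_n$ in which $B_0=\{x_0\}$, each $B_i\subseteq M$ has at most three elements, and $f_i$ is a link from $B_{i-1}$ to $B_i$. For each node take a separate copy of its last set, and glue these copies along the links. Call the resulting set $N$. Since $T$ is a tree and links are injective, each node $t$ has a \emph{bag} $N_t\subseteq N$ with a bijection $\lambda_t$ onto the last set of $t$. The nodes whose bags contain a given element form a connected subtree. Adjacent bags intersect exactly in the elements glued by their link.

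We say that a statement about elements of $N_t$, or about cuts over $N_t$, holds \emph{at $t$} if it holds in $M$ after applying $\lambda_t$. By the definition of links:
\begin{itemize}
\item[($\ast$)] for adjacent nodes $t,t'$, a fact of the kind recorded in contexts that involves only $N_t\cap N_{t'}$ holds at $t$ iff it holds at $t'$.
\end{itemize}
We make $N$ a Kripke model, with relations $R^N_\alpha$, as follows. A letter $p$ is true of $x$ if $x\Vdash p$ holds at some node, and $R^N_a(x,y)$ if $R_a(x,y)$ holds at some node.

\begin{definition}
Let $t_0,\dots,t_n$ be a walk in $T$, with $x\in N_{t_0}$ and $y\in N_{t_n}$. An \emph{$\alpha$-certificate} for $(x,y)$ along this walk is a sequence $c_0,\dots,c_{n+1}$ of cuts of $\alpha$ such that
\begin{itemize}
\item for each $i\le n$, both $c_i$ and $c_{i+1}$ are cuts over $N_{t_i}$, and $c_i\Rightarrow c_{i+1}$ at $t_i$;
\item $x\in\src(c_0)$ at $t_0$, and $y\in\tgt(c_{n+1})$ at $t_n$.
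\end{itemize}
\end{definition}

\begin{lemma}\label{l:straight}
Let $\alpha$ be a subprogram of $\xi$. If $(x,y)$ has an $\alpha$-certificate along some walk from $t$ to $t'$, then it has one along the simple path from $t$ to $t'$.
\end{lemma}

\begin{proof}
Suppose that $t_{i-1}=t_{i+1}$. Then $c_i$ and $c_{i+1}$ are both cuts over $N_{t_{i-1}}\cap N_{t_i}$. By ($\ast$) we have $c_i\Rightarrow c_{i+1}$ at $t_{i-1}$, and so $c_{i-1}\Rightarrow c_{i+2}$ at $t_{i-1}$ by transitivity. We may therefore delete $t_i,t_{i+1}$ and $c_i,c_{i+1}$. Repeat this until the walk is simple.
\end{proof}

\begin{proposition}\label{p:truth}
For all subformulas $\theta$ and subprograms $\alpha$ of $\xi$:
\begin{enumerate}
\item[(a)] if $x\in N_t$, then $\theta$ is true of $x$ in $N$ iff $x\Vdash\theta$ at $t$;
\item[(b)] if $x,y\in N_t$ and $R_\alpha(x,y)$ at $t$, then $R^N_\alpha(x,y)$;
\item[(c)] if $R^N_\alpha(x,y)$, $x\in N_t$ and $y\in N_{t'}$, then $(x,y)$ has an $\alpha$-certificate along a walk from $t$ to $t'$.
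\end{enumerate}
\end{proposition}

\begin{proof}
By simultaneous induction on formulas and programs.

\emph{Item (a).} For letters use ($\ast$) and connectedness. The Boolean cases are clear. Suppose that $x\Vdash\dia{\alpha}\theta$ at $t$, with witness $w\in M$. The node $t$ has a child with last set $\{\lambda_t(x),w\}$, linked by the identity on $\lambda_t(x)$. Applying (b) and (a) at this child shows that $\dia{\alpha}\theta$ is true of $x$ in $N$.

Conversely, suppose that $R^N_\alpha(x,y)$ and that $\theta$ is true of $y$ in $N$. By (c), take a certificate along a walk $t=t_0,\dots,t_n$. By (a), $\tgt(c_{n+1})$ contains a $\theta$-point at $t_n$. If $\tgt(c_{i+1})$ contains a $\theta$-point at $t_i$, then so does $\tgt(c_i)$, by Lemma~\ref{l:cuts}(2). For $i>0$ this fact passes to $t_{i-1}$ by ($\ast$). Hence $\tgt(c_0)$ contains a $\theta$-point at $t$. Since $x\in\src(c_0)$ at $t$, Lemma~\ref{l:cuts}(1) gives $x\Vdash\dia{\alpha}\theta$ at $t$.

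\emph{Item (b).} For atomic programs this holds by definition. For tests use (a) and the injectivity of $\lambda_t$. Union, intersection and converse are immediate. For a composition with intermediate point $w\in M$, apply the induction hypothesis at the child with last set $\{\lambda_t(x),\lambda_t(y),w\}$ that is linked by the identity on $\lambda_t(x)$ and $\lambda_t(y)$.

The main case is $\alpha=\beta^*$. Put $y_0:=\lambda_t(y)$. Call $z\in M$ \emph{good} if $R^N_\alpha(x',y')$ holds for every node $t'$ and all $x',y'\in N_{t'}$ such that
\begin{equation}\label{e:good}
\ctx(\lambda_{t'}(x'),\lambda_{t'}(y'))=\ctx(z,y_0).
\end{equation}
Goodness depends only on $\ctx(z,y_0)$. So the set of good points is definable, by Lemma~\ref{l:ctx}. It contains $y_0$, since for $z=y_0$ condition \eqref{e:good} forces $x'=y'$.

We check that it is closed under $R_\beta$-predecessors. Let $R_\beta(z,z')$ with $z'$ good, and let $t',x',y'$ satisfy \eqref{e:good}. Then $t'$ has a child $t''$ with last set $\{z,z',y_0\}$ such that $\lambda_{t''}(x')=z$ and $\lambda_{t''}(y')=y_0$. Let $x'':=\lambda_{t''}^{-1}(z')$. We have $R^N_\beta(x',x'')$ by the induction hypothesis, and $R^N_\alpha(x'',y')$ because $z'$ is good. So $R^N_\alpha(x',y')$, and $z$ is good.

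By (N3), every $R_\alpha$-predecessor of $y_0$ is good. In particular $\lambda_t(x)$ is good, and hence $R^N_\alpha(x,y)$.

\emph{Item (c).} If $\alpha$ is atomic or a test, then $R_\alpha(x,y)$ holds at some node $t''$. For tests this uses (a). Walk from $t$ to $t''$ through bags containing $x$, using the cut $\cin(x)$. Then walk to $t'$ through bags containing $y$, using $\cout(y)$.

For a union, use a certificate of the appropriate component. For a converse, reverse the certificate. For an intersection, Lemma~\ref{l:straight} gives certificates for both components along the same path, and we pair them cut by cut.

Let $\alpha=\beta\comp\gamma$, with intermediate point $w\in N_{t''}$. Take a $\beta$-certificate $c_0,\dots,c_{n+1}$ for $(x,w)$ from $t$ to $t''$, and a $\gamma$-certificate $d_0,\dots,d_{m+1}$ for $(w,y)$ from $t''$ to $t'$. At $t''$ we have $w\in\tgt_\beta(c_{n+1})\cap\src_\gamma(d_0)$, and therefore
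\[
c_n\Rightarrow c_{n+1}\Rightarrow d_0\Rightarrow d_1 .
\]
So $c_0,\dots,c_n,d_1,\dots,d_{m+1}$ is an $\alpha$-certificate along the concatenated walk.

If $\alpha=\beta^*$, then $x$ reaches $y$ by one or more steps of $\id\cup\beta$. Each step has a certificate, by the cases for tests and unions. As $R_\alpha$ is reflexive, these certificates concatenate in the same way.
\end{proof}

Applying (a) at the root of $T$, we obtain the following.

\begin{theorem}\label{t:unravel}
A formula that is satisfied in a named model is satisfied in a Kripke model.
\end{theorem}

\section{Orthodox systems}\label{s:neg}

\subsection{A nonstandard semantics}

Let $q$ be a prime and $\Omega:=\Zq\cup\{\infty\}$. The following is a variant of Conway's model \cite{Con71}, extended to intersection, converse and formulas.

\begin{definition}
A \emph{$q$-valuation} assigns a value in $\{0,1\}$ to each letter and a subset of $\Omega$ to each atomic program. It extends to values $|\phi|\in\{0,1\}$ and $|\alpha|\subseteq\Omega$ as follows. The Boolean connectives, $\cup$ and $\cap$ are read as usual, and:
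\begin{itemize}
\item $|\dia{\alpha}\phi|=1$ iff $|\alpha|\neq\emptyset$ and $|\phi|=1$.
\item $|\phi?|$ is $\{0\}$ if $|\phi|=1$, and $\emptyset$ otherwise.
\item $|\alpha^-|=-|\alpha|$, where $-\infty=\infty$.
\item $|\alpha\comp\beta|$ is $\Omega$ if both $|\alpha|$ and $|\beta|$ contain $\infty$. Otherwise it is $|\alpha|+|\beta|$, where $g+\infty=\infty+g=\infty$.
\item $|\alpha^*|$ is $\{0\}$ if $|\alpha|\subseteq\{0\}$, and $\Omega$ otherwise.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:delta}
If $|a|=\{1\}$ and $|b|=\{\infty\}$, then $|\delta_q|=0$.
\end{lemma}

\begin{proof}
We have $|a^*\comp b|=\Omega$, which contains $0$. But $|(a^q)^*|=\{0\}$ and $|(\id\cup a)^{q-1}|=\Zq$, so the program in the consequent has value $\{\infty\}$.
\end{proof}

\subsection{Simulation in a lamplighter group}

Formulas that are small compared with $q$ cannot detect that this semantics is nonstandard.

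\begin{proposition}\label{p:sim}
Let $\Sigma$ be a finite set of formulas. For all sufficiently large primes $q$ and every $q$-valuation, there is a Kripke model in which each $\phi\in\Sigma$ holds everywhere if $|\phi|=1$, and nowhere if $|\phi|=0$.
\end{proposition}

\begin{proof}
Define the \emph{weight} of a program by
\begin{gather*}
w(a)=w(\phi?)=2,\qquad w(\alpha^*)=w(\alpha^-)=w(\alpha),\\
w(\alpha\comp\beta)=w(\alpha\cup\beta)=w(\alpha)+w(\beta),\\
w(\alpha\cap\beta)=w(\alpha)\,w(\beta).
\end{gather*}
Let $m\ge2$ bound the weights of all subprograms in $\Sigma$. Put $L:=2m+1$, and let $q\ge 6m+3$.

\emph{The group.} Let $G$ consist of the pairs $(A,g)$, where $A\subseteq\Zq$ has even size and $g\in\Zq$, with the product
\[
(A,g)(B,h)=(A\sd(g+B),\,g+h).
\]
Here $\sd$ is symmetric difference. Think of $A$ as the set of lamps switched during a move by $g$. Let $\|(A,g)\|$ be the size of $A$. Then $\|xy\|\le\|x\|+\|y\|$ and $\|x^{-1}\|=\|x\|$.

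Put $\sigma_g:=(\emptyset,g)$ and $\tau_g:=(\{0\}\sd\{g\},g)$. Both $\sigma$ and $\tau$ are homomorphisms from $\Zq$ to $G$. We need two facts.
\begin{enumerate}
\item[(G1)] For $g\neq0$, the elements $\sigma_g$ and $\tau_g$ generate $G$ as a monoid.
\item[(G2)] Every element of $G$ is a product of two elements of norm at least $L+m$.
\end{enumerate}
For (G1), the powers of $\sigma_g$ and $\tau_g$ include all $\sigma_h$ and $\tau_h$, because $q$ is prime. The elements $\tau_h\sigma_{-h}=(\{0\}\sd\{h\},0)$ generate all $(A,0)$.

For (G2), given $(A,g)$, let $B$ consist of $\Zq\setminus A$ and half of $A$, with one element removed if that is needed to make its size even. Then $(A,g)=(B,0)(A\sd B,g)$, and both norms are at least $(q-1)/2\ge L+m$.

\emph{The model.} The states are the elements of $G$. A letter holds everywhere or nowhere, according to its value. Let $\wh{a}\subseteq G$ consist of the $\sigma_g$ and $\tau_g$ with $g\in|a|\cap\Zq$ and, if $\infty\in|a|$, of all elements of norm at least $L$. Put $R_a:=\{(x,xy)\mid x\in G,\ y\in\wh{a}\}$.

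The model is invariant under left multiplication. So every formula holds everywhere or nowhere, and every $R_\alpha$ arises in the same way from a set $\wh{\alpha}\subseteq G$. On these sets, composition is the product, converse is inversion, and iteration gives the generated submonoid.

Call $x$ \emph{$\alpha$-short} if $\|x\|<L-w(\alpha)$. We show, by simultaneous induction, that every subformula in $\Sigma$ has the right truth value, and that every subprogram $\alpha$ in $\Sigma$ has the following properties.
\begin{enumerate}
\item If $g\in|\alpha|\cap\Zq$, then $\sigma_g,\tau_g\in\wh\alpha$.
\item If $\infty\in|\alpha|$ and $\|x\|\ge L+w(\alpha)$, then $x\in\wh\alpha$.
\item If $\infty\notin|\alpha|$ and $x\in\wh\alpha$, then $\|x\|\le w(\alpha)$.
\item There is a list of at most $w(\alpha)$ \emph{rectangles} $P\times Q\subseteq\Zq^2$ with $P+Q\subseteq|\alpha|$, such that every $\alpha$-short $(A,g)\in\wh\alpha$ satisfies the following: $g\in|\alpha|$, and for each $r\in A$ the pair $(r,g-r)$ lies in one of the rectangles.
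\end{enumerate}
If $\infty\notin|\alpha|$, then by 3) all elements of $\wh\alpha$ are $\alpha$-short. Hence 1)--4) and (G2) imply that $\wh\alpha=\emptyset$ iff $|\alpha|=\emptyset$. This settles the step for $\dia{\alpha}\phi$, and the other steps for formulas are trivial. Note also that 1)--4) hold whenever $|\alpha|=\Omega$ and $\wh\alpha=G$, with the single rectangle $\Zq\times\Zq$.

\emph{Atomic programs and tests.} Items 1)--3) are clear, using for a test the hypothesis on its formula. For 4) take $\{0\}\times X$ and $X\times\{0\}$, where $X=|\alpha|\cap\Zq$.

\emph{Union, intersection and converse.} Items 1)--3) are inherited, since the weight does not decrease. For the same reason a short element is short for the components. For 4), join the two lists in the case of a union, and take all pairwise intersections in the case of an intersection. For a converse, use $(A,g)^{-1}=(A-g,-g)$ and replace each $P\times Q$ by $(-Q)\times(-P)$.

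\emph{Composition $\alpha=\beta\comp\gamma$.} If $|\beta|$ or $|\gamma|$ is empty, then so are $|\alpha|$ and $\wh\alpha$. If both contain $\infty$, then $|\alpha|=\Omega$, and $\wh\alpha=G$ by 2) and (G2). So suppose that both are nonempty and that $\infty\notin|\gamma|$. The case $\infty\notin|\beta|$ is symmetric.

Items 1) and 3) are clear. For 2), pick $h\in|\gamma|$ and write $x=(x\sigma_{-h})\sigma_h$, where $\|x\sigma_{-h}\|=\|x\|$. For 4), let $x=yz$ be $\alpha$-short, with $y=(A,g)\in\wh\beta$ and $z=(B,h)\in\wh\gamma$. Then $\|z\|\le w(\gamma)$, so $z$ is $\gamma$-short. Also $\|y\|\le\|x\|+w(\gamma)$, so $y$ is $\beta$-short. Thus $g\in X:=|\beta|\cap\Zq$ and $h\in Y:=|\gamma|\cap\Zq$, and $g+h\in|\alpha|$. Every lamp of $x$ lies in $A$ or in $g+B$. So we may take the rectangles $P\times(Q+Y)$ for $P\times Q$ in the list of $\beta$, and $(X+P)\times Q$ for $P\times Q$ in the list of $\gamma$.

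\emph{Iteration $\alpha=\beta^*$.} If $|\beta|\not\subseteq\{0\}$, then $|\alpha|=\Omega$. In this case $\wh\alpha=G$, by 1) and (G1) or by 2) and (G2).

Otherwise $|\alpha|=\{0\}$, and 1) and 2) are trivial. Every rectangle of $\beta$ satisfies $P+Q\subseteq\{0\}$, so it has at most one point. Let $D$ be the set of first coordinates of these points. It has at most $w(\beta)$ elements. All elements of $\wh\beta$ are $\beta$-short, so by 4) they have the form $(A,0)$ with $A\subseteq D$. This form is preserved by products. Hence 3) holds for $\alpha$, and so does 4), with the rectangles $\{r\}\times\{-r\}$ for $r\in D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:neg}]
Given a sound finite orthodox system, let $\Sigma$ contain all premises and conclusions of its rules. For each identity $\alpha=\beta$, let $\Sigma$ also contain the valid formula $\dia{\alpha\cap c}\top\leftrightarrow\dia{\beta\cap c}\top$, where $c$ is a new atomic program. Let $q$ be a prime that is large enough for Proposition~\ref{p:sim}.

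Suppose that the premises of a rule have value $1$ under some $q$-valuation. Then they hold everywhere in the model given by the proposition. So does the conclusion, which therefore has value $1$. Likewise, the formulas added for the identities have value $1$ under all $q$-valuations. Letting $|c|$ range over the singletons, we see that the two sides of an identity always have the same value.

Values are defined compositionally, so the value of a substitution instance is the value of the original expression under another $q$-valuation. It follows by induction on derivations that every theorem has value $1$ under every $q$-valuation. By Lemma~\ref{l:delta}, $\delta_q$ is not a theorem.
\end{proof}

\section{Soundness and Completeness via Transformations}\label{s:sc}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For soundness, only $\WO$ needs attention. Suppose that $\phi$ fails at a state of a Kripke model. Choose a well-order $<$ of the states. Reinterpret $u$ as the universal relation and $s$ as $\{(x,y)\mid y<x\}$. This does not affect $\phi$, and it makes all instances of $\Tot$ and $\WF$ true everywhere. So the premise of the rule is not valid.

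For completeness, let $\models\phi$, and choose $s$ and $u$ outside $\phi$. By Theorem~\ref{t:unravel}, no named model satisfies $\neg\phi$. By Theorem~\ref{t:named} we have $\Hyp\vdash_\sysB\phi$. Theorem~\ref{t:fold} then gives a $\sysW$-proof of $\phi$ of the stated form. Converse was used only in the clauses for converse, so for IPDL the whole argument stays within IPDL.
\end{proof}

\section{Conclusion}\label{s:concl}

We have shown that IPDL and ICPDL have finite complete Hilbert systems, in which iteration is governed by the ordinary induction axiom. One application of one rule with a freshness condition suffices, and no finite collection of sound orthodox rules can replace it.

\subsection{Discussion}

The two results locate the same phenomenon. The semantics of Section~\ref{s:neg} validates (Ind), but its formulas cannot refer to the target of an iteration, and $\delta_q$ fails. The rule $\WO$ supplies a name for the target, and Lemma~\ref{l:ctx} shows that this is all the induction needs. As in \cite{EHKMV19}, tests carry the information that would otherwise require a richer language. Here they select a failing hypothesis, and they turn a binary context into a formula. Once contexts are formulas, the argument for iteration is essentially that of Kozen and Parikh \cite{KP81}.

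Theorem~\ref{t:neg} concerns rules that preserve truth in each model. It does not cover substitution-closed rules that are merely admissible, or rules whose premises are inclusions between programs.

\subsection{Future research}

It would be interesting to know whether a finite complete system exists in either of these two wider formats. The second is closely related to the search for a finite quasi-equational axiomatisation of relational Kleene lattices with identity \cite{DP18}. Our rule uses two fresh programs, and we do not know whether fresh letters alone are enough. Finally, the method of Section~\ref{s:unravel} may extend to IPDL with a predicate for infinite repetition.

\end{document}
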